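\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A Short Proof of the Mean Value Theorem for\\
Divergence Form Elliptic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
Caffarelli stated, and Blank and Hao proved, that subsolutions of a divergence form
elliptic equation with bounded measurable coefficients have monotone averages over a
nested family of sets comparable to balls. We give a short proof, valid in every
dimension. The underlying obstacle problem is solved by one unconstrained minimization.
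All that we need to know about its free boundary comes from two estimates which follow
directly from the inequalities of Caccioppoli and Sobolev.
\end{abstract}

\section{Introduction}

Much of the theory of the Laplacian can be read off from the fact that the averages of a
subharmonic function over concentric balls increase with the radius. For a divergence form
operator $L$ with bounded measurable coefficients, a substitute was found by Littman,
Stampacchia, and Weinberger \cite[Section 8]{LSW}. Their averages are taken between level
sets of the Green's function, and carry a weight which involves its gradient.

Caffarelli \cite{C} (see also \cite{CR}) saw that no weight is needed if the sets are
chosen correctly. There is an increasing family $D_R(x_0)$, with
$B_{cR}(x_0) \subset D_R(x_0) \subset B_{CR}(x_0)$, such that
\[
   v(x_0) \le \fint_{D_R(x_0)} v \le \fint_{D_S(x_0)} v
   \qquad \text{whenever } Lv \ge 0 \text{ and } R < S.
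\]
Here $\fint$ denotes an average. The set $D_R(x_0)$ is the positivity set of a compactly
supported function $u_R \ge 0$ which solves
\begin{equation} \label{eq:goal}
   Lu_R = R^{-n} \chi_{\{u_R > 0\}} - \delta_{x_0},
\end{equation}
and the inequalities come from using $u_S - u_R$ as a test function.

The construction of $u_R$ was carried out by Blank and Hao \cite[Theorem 6.3]{BH}. It meets
two difficulties. First, the usual existence arguments leave what they call a gap: they
bound $Lu_R$ on the free boundary but do not show that it vanishes there. Second, one needs
quadratic nondegeneracy in order to confine $u_R$ to $B_{CR}(x_0)$. For smooth coefficients
these points are settled by $W^{2,p}$ estimates and by the barrier $|x|^2$, but neither tool
survives for measurable coefficients. Blank and Hao construct a solution from semilinear
approximations, prove a quadratic upper bound, obtain nondegeneracy by following a polygonal
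path along which the solution grows, and close the gap by showing that the free boundary is
porous. A second approximation then identifies their solution with a constrained minimizer.
Later accounts, including the recent one of Armstrong and Blank \cite{AB}, take the
existence theory from \cite{BH}.

Our proof uses none of these steps. Let $m(r)$ be the quadratic mean of the solution on a
ball of radius $r$, divided by $r^2$, and let $\theta(r)$ be the fraction of that ball on
which the solution is positive. A single cutoff argument gives
\[
   \theta(r) \le K\, m(2r) \qquad \text{and} \qquad m(r) \le K\, \theta(2r)^{1/n}\, m(2r).
\]
If $\theta$ tends to zero then so does $m$, and this closes the gap. If $m$ is small at one
scale then it stays small at all smaller scales, and this is nondegeneracy.

The paper is arranged as follows. In section two we list the linear theory that we use and
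solve the obstacle problem up to the gap. In section three we prove the two estimates above
and draw both conclusions. In section four we place the noncontact set between two balls,
and in section five we obtain the mean value theorem, Theorem~\ref{MVT}.

Our standing assumption is that $A(x)$ is a measurable symmetric matrix with
$\lambda|\xi|^2 \le A(x)\xi\cdot\xi \le \Lambda|\xi|^2$, where $0 < \lambda \le \Lambda$,
and that
\begin{equation} \label{eq:L}
   Lu := \operatorname{div}(A\nabla u)
\end{equation}
in the weak sense. If $A$ is given only on an open set $\Omega \subset \R^n$, we extend it
by $\lambda I$. The letter $K$ denotes positive constants which depend only on $n$,
$\lambda$, and $\Lambda$, and which may change at each occurrence. We take $n \ge 2$; the
elementary case $n = 1$ is in Remark~\ref{dimone}.

Several of the ingredients are borrowed. The test function is Caffarelli's. The passage from
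nondegeneracy and Green's function bounds to the two balls follows \cite{BH}. The use of the
Green's function of a bounded domain is from Benson, Blank, and LeCrone \cite{BBL}, and it
is used in \cite{AB} to include $n = 2$. Replacing a constraint by a positive part in the
functional is a textbook device (see \cite[Chapter 5]{FR}). The iteration in section three
is of De Giorgi's type \cite{DG}, and is close to the local energy method by which D\'iaz
and V\'eron \cite{DV} show that solutions of equations with absorption vanish on open sets.
Finally, Bou-Rabee and Gwynne \cite{BG}, who work with the planar Laplacian and a random
measure, also derive both the confinement of the noncontact set and the negligibility of its
boundary from one estimate on thin parts of that set. The contribution here is to reduce the
free boundary analysis for measurable coefficients to Lemma~\ref{key}.

\section{A Minimizer Which Almost Solves the Problem}

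We use three classical facts about linear equations, all of which are also used in
\cite{BH}. Balls written without a center are centered at the origin.

\begin{enumerate}
\item[(A)] \emph{The weak maximum principle.} If $V$ is bounded and open,
$f \in W^{1,2}_{\loc}(V) \cap C(\overline V)$, $Lf \ge 0$ in $V$, and $f \le 0$ on
$\partial V$, then $f \le 0$ in $V$. (Test with $(f - \epsilon)^+$.)

\item[(B)] \emph{The De Giorgi--Nash--Moser estimates} \cite[Theorems 8.16, 8.20, 8.22,
8.29]{GT}. Solutions of $Lw = 0$ are continuous, and nonnegative ones satisfy Harnack's
inequality. If $w \in W^{1,2}_0(B_M)$ and $-Lw = f \in L^\infty(B_M)$, then $w$ is continuous
on $\overline{B_M}$, vanishes on $\partial B_M$, and satisfies $|w| \le KM^2\|f\|_\infty$.

\item[(C)] \emph{The Green's function} \cite[Sections 5--7, especially Theorem 7.1]{LSW}.
There is a function $G_M \in L^1(B_M)$ such that $w(0) = \int G_M f$ whenever $w$ and $f$ are
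as in (B) and $f$ is continuous. It is continuous from $\overline{B_M}$ to $[0,\infty]$,
vanishes on $\partial B_M$, and is a $W^{1,2}_{\loc}$ solution of $LG_M = 0$ in
$B_M \setminus \{0\}$. Moreover
\begin{equation} \label{eq:green}
   K^{-1}\,\Gamma(x/M) \le M^{n-2} G_M(x) \le K\,\Gamma(x/M)
   \qquad \text{for } |x| \le 3M/4,
\end{equation}
where $\Gamma(x) = |x|^{2-n} - 1$ if $n \ge 3$ and $\Gamma(x) = -\log|x|$ if $n = 2$.
\end{enumerate}

The following consequence is well known, but we include the reason.

\begin{lemma}[Cancellation of the Poles] \label{poles}
If $M < N$, then $G_N - G_M$ is a $W^{1,2}_{\loc}$ solution of $L(G_N - G_M) = 0$ in all of
$B_M$.
\end{lemma}

\begin{proof}
Let $g_M^\epsilon \in W^{1,2}_0(B_M)$ solve
$-Lg_M^\epsilon = \chi_{B_\epsilon}/|B_\epsilon|$. With $w$ and $f$ as in (C), the symmetry
of $A$ gives $\int g_M^\epsilon f = \fint_{B_\epsilon} w \to \int G_M f$ as $\epsilon \to 0$.
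The differences $g_N^\epsilon - g_M^\epsilon$ are nonnegative solutions in $B_M$ and are
bounded in $L^1$. By the inequalities of Harnack and Caccioppoli they are bounded in
$W^{1,2}_{\loc}(B_M)$, so their limit is a solution.
\end{proof}

Now fix $R, M > 0$, write $G = G_M$, and define
\[
   J(w) := \int_{B_M} \Big( \tfrac12 A\nabla w\cdot\nabla w + R^{-n}(G - w)^+ \Big),
   \qquad w \in W^{1,2}_0(B_M).
\]
We impose no constraint, and the pole does no harm because $G$ is integrable.

\begin{theorem}[Existence up to the Gap] \label{exist}
The functional $J$ has a minimizer $w$. It is continuous on $\overline{B_M}$, it satisfies
$0 \le w \le G$ and $w \le KR^{-n}M^2$, and
\[
   Lw = -R^{-n}h \quad \text{in } B_M, \qquad \text{where } \ \chi_{\{w < G\}} \le h \le 1.
\]
\end{theorem}

\begin{proof}
Since $J$ is finite, continuous, convex, and coercive, it has a minimizer $w$. Let
$0 \le \psi \in C_c^\infty(B_M)$. Dividing $J(w \pm t\psi) - J(w) \ge 0$ by $t$ and letting
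$t \downarrow 0$, we get
\[
   \int_{\{w < G\}} \psi \;\le\; R^n \int A\nabla w\cdot\nabla\psi
   \;\le\; \int_{\{w \le G\}} \psi .
\]
Thus $-R^nLw$ is a nonnegative measure, and it has a density $h$ with
$\chi_{\{w<G\}} \le h \le \chi_{\{w \le G\}}$. By (A) and (B), $w$ is continuous and
$0 \le w \le KR^{-n}M^2$. The open set $V = \{w > G\}$ stays away from the pole, and we have
$L(w - G) = 0$ in $V$ and $w = G$ on $\partial V$. By (A) it is empty.
\end{proof}

\section{Two Estimates, the Gap, and Nondegeneracy}

In this section $U$ is an open set and $u \in W^{1,2}_{\loc}(U)$ is any continuous function
such that
\begin{equation} \label{eq:class}
   u \ge 0, \qquad Lu = h \in L^\infty(U), \qquad h \ge \chi_{\{u > 0\}}.
\end{equation}
The example we have in mind is $R^n(G - w)$ on $B_M \setminus \{0\}$. For a fixed $x \in U$
we set
\[
   m(r) := \frac{1}{r^2}\left( \fint_{B_r(x)} u^2 \right)^{1/2}
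   \qquad \text{and} \qquad
   \theta(r) := \frac{|\{u > 0\} \cap B_r(x)|}{|B_r(x)|}.
\]

\begin{lemma}[Size and Density Control Each Other] \label{key}
If $B_{2r}(x) \subset\subset U$, then
\begin{gather}
   \theta(r) \le \fint_{B_r(x)} h \le K\, m(2r), \label{eq:one} \\
   m(r) \le K\, \theta(2r)^{1/n}\, m(2r). \label{eq:two}
\end{gather}
\end{lemma}

\begin{proof}
Take $\eta \in C_c^\infty(B_{2r}(x))$ with $0 \le \eta \le 1$, $\eta = 1$ on $B_r(x)$, and
$|\nabla\eta| \le 2/r$. Testing $Lu \ge 0$ with $\eta^2u$ gives Caccioppoli's inequality
$\lambda\|\eta\nabla u\|_2 \le 2\Lambda\|u\nabla\eta\|_2$, and so
\begin{equation} \label{eq:cacc}
   \|\eta\nabla u\|_2 + \|\nabla(\eta u)\|_2 \le K r^{1 + n/2}\, m(2r).
\end{equation}
The first inequality in \eqref{eq:one} is part of \eqref{eq:class}. For the second, test the
equation with $\eta^2$:
\[
   \int_{B_r(x)} h \le \int h\eta^2 = -2\int \eta\, A\nabla u\cdot\nabla\eta
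   \le 2\Lambda\|\eta\nabla u\|_2\|\nabla\eta\|_2 \le K r^n\, m(2r).
\]
Next, $\nabla(\eta u) = 0$ almost everywhere on $\{u = 0\}$. The inequalities of Sobolev and
H\"older therefore give
\[
   \|\eta u\|_2 \le K\|\nabla(\eta u)\|_{\frac{2n}{n+2}}
   \le K\,|\{u > 0\} \cap B_{2r}(x)|^{1/n}\, \|\nabla(\eta u)\|_2 .
\]
By \eqref{eq:cacc} the right side is at most $Kr^{2+n/2}\theta(2r)^{1/n}m(2r)$, which proves
\eqref{eq:two}.
\end{proof}

\begin{theorem}[There Is No Gap] \label{gap}
We have $h = 0$ almost everywhere on $\{u = 0\}$.
\end{theorem}

\begin{proof}
Almost every $x \in \{u = 0\}$ is a Lebesgue point of $h$ at which $\theta(r) \to 0$. At such
a point \eqref{eq:two} gives $m(r) \le \frac12 m(2r)$ for all small $r$. Hence $m(r) \to 0$
along the radii $r = 2^{-k}$, and $h(x) = 0$ by \eqref{eq:one}.
\end{proof}

\begin{theorem}[Quadratic Nondegeneracy] \label{nondeg}
There is an $\epsilon_0 = \epsilon_0(n,\lambda,\Lambda) > 0$ such that if $u(x) > 0$ and
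$B_r(x) \subset\subset U$, then $m(r) > \epsilon_0$. In particular
$\sup_{B_r(x)} u > \epsilon_0 r^2$.
\end{theorem}

\begin{proof}
Let $\rho \le r$. By \eqref{eq:two}, \eqref{eq:one}, and the trivial bound
$m(\rho/2) \le K m(\rho)$,
\[
   m(\rho/4) \le K\,\theta(\rho/2)^{1/n}\, m(\rho/2) \le K_0\, m(\rho)^{1 + 1/n}
\]
for some $K_0 = K_0(n,\lambda,\Lambda)$. Set $\epsilon_0 := K_0^{-n}$. If
$m(r) \le \epsilon_0$, then by induction $m(4^{-k}r) \le \epsilon_0$ for every $k$. But
$u(x) > 0$ forces $m(\rho) \to \infty$ as $\rho \to 0$.
\end{proof}

\section{The Noncontact Set Lies Between Two Balls}

We return to the minimizer $w$ of Theorem~\ref{exist}. Theorem~\ref{gap}, applied to
$R^n(G - w)$, shows that
\begin{equation} \label{eq:w}
   Lw = -R^{-n}\chi_{\{w < G\}} \quad \text{in } B_M.
\end{equation}
It remains to choose $M$.

\begin{theorem}[Inner and Outer Balls] \label{balls}
There are positive constants $c$ and $C$, depending only on $n$, $\lambda$, and $\Lambda$,
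such that for $M = 2CR$ we have
\[
   B_{cR} \subset \{w < G\} \subset B_{CR}.
\]
\end{theorem}

\begin{proof}
Let $u := G - w$, and suppose that $u(x) > 0$ at a point with $|x| = M/2$. In $B_{M/4}(x)$ we
have $u \le G \le KM^{2-n}$ by \eqref{eq:green}. Theorem~\ref{nondeg}, applied to $R^nu$,
gives
\[
   \epsilon_0 (M/4)^2 \le K R^n M^{2-n},
\]
that is, $M \le KR$. Fix $C$ so large that this fails for $M = 2CR$. Then $u$ vanishes on
$\partial B_{M/2}$ as well as on $\partial B_M$. It is a nonnegative subsolution between
these spheres, so it vanishes there by (A). This gives the outer ball.

For $|x| \le M/2$, the bound $w \le KR^{-n}M^2$ and \eqref{eq:green} give
\[
   M^{n-2}u(x) \ge K^{-1}\,\Gamma(x/M) - K(2C)^n.
\]
Since $\Gamma$ tends to infinity at the origin, the right side is positive when $|x|/M$ is
less than a constant depending only on $n$, $\lambda$, and $\Lambda$. This gives the inner
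ball.
\end{proof}

Let $w_R$ be the minimizer for $M = 2CR$. We extend $u_R := G_{2CR} - w_R$ by zero to $\R^n$
and define the open set $D_R := \{u_R > 0\}$, which contains the origin. Since $u_R$ already
vanishes outside $B_{CR}$, Equation \eqref{eq:w} gives
\begin{equation} \label{eq:uR}
   Lu_R = R^{-n}\chi_{D_R} \quad \text{in } \R^n \setminus \{0\}.
\end{equation}
The same construction with the pole at $x_0$ defines $D_R(x_0)$.

\section{The Mean Value Theorem}

\begin{lemma}[The Test Function] \label{test}
If $R < S$, then $\phi := u_S - u_R$ is a continuous function in $W^{1,2}(\R^n)$, and
\begin{equation} \label{eq:phi}
   L\phi = S^{-n}\chi_{D_S} - R^{-n}\chi_{D_R} \quad \text{in } \R^n.
\end{equation}
Furthermore $\phi \ge 0$. Consequently $D_R \subset D_S$, and $\phi$ vanishes outside $D_S$.
\end{lemma}

\begin{proof}
Near the origin $\phi = (G_{2CS} - G_{2CR}) - w_S + w_R$, so there the regularity and the
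equation follow from Lemma~\ref{poles} and \eqref{eq:w}. Elsewhere they follow from
\eqref{eq:uR}. The bounded open set $\{\phi < 0\}$ is contained in $D_R$, so on this set
$L\phi \le S^{-n} - R^{-n} < 0$. By (A), applied to $-\phi$, it is empty.
\end{proof}

Now let $v \in W^{1,2}_{\loc}(\Omega)$ satisfy $Lv \ge 0$, and let
$\overline{D_S} \subset \Omega$. We test $Lv \ge 0$ with $\phi$, and we test \eqref{eq:phi}
with $v$, cut off outside a neighborhood of $\overline{D_S}$. Since $A$ is symmetric, we
obtain
\begin{equation} \label{eq:parts}
   0 \le -\int A\nabla v\cdot\nabla\phi = S^{-n}\int_{D_S} v - R^{-n}\int_{D_R} v.
\end{equation}
The choices $v \equiv \pm 1$ show that $S^{-n}|D_S| = R^{-n}|D_R|$. Dividing
\eqref{eq:parts} by this number, we have
\begin{equation} \label{eq:mono}
   \fint_{D_R} v \le \fint_{D_S} v.
\end{equation}
The same holds about any center. If $v$ is continuous, letting $R \to 0$ finishes the proof.
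For a general subsolution the value at a point has to be specified. It is defined in
\cite{BH} as the limit of these averages, and the next lemma shows that this agrees with the
usual upper semicontinuous representative.

\begin{lemma}[The Value at the Center] \label{center}
If $v \in W^{1,2}_{\loc}(\Omega)$ and $Lv \ge 0$, then for every $x \in \Omega$
\begin{equation} \label{eq:rep}
   \lim_{R \to 0} \fint_{D_R(x)} v = \lim_{\rho \to 0}\, \esssup_{B_\rho(x)} v
   \in [-\infty,\infty).
\end{equation}
This value equals $v(x)$ at every Lebesgue point.
\end{lemma}

\begin{proof}
At a Lebesgue point $y$ the averages over $D_T(y)$ tend to $v(y)$ as $T \to 0$, by
Theorem~\ref{balls}. Hence \eqref{eq:mono} gives $v(y) \le \fint_{D_T(y)} v$ whenever
$B_{CT}(y) \subset\subset \Omega$. In particular $s(\rho) := \esssup_{B_\rho(x)} v$ is finite
for small $\rho$.

For small $R$, put $T := 2CR/c$ and $\rho := C(R + T)$. If $y \in B_{CR}(x)$ is a Lebesgue
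point, then $D_R(x) \subset D_T(y) \subset B_\rho(x)$ and $|D_T(y)| \le K|D_R(x)|$. Therefore
\[
   0 \le s(\rho) - \fint_{D_R(x)} v \le K \fint_{D_T(y)} \big(s(\rho) - v\big)
   \le K\big(s(\rho) - v(y)\big).
\]
Taking the supremum over $y$, we may replace $v(y)$ by $s(CR)$. Now let $R \to 0$. If $s$ has
a finite limit, then $s(\rho) - s(CR) \to 0$ and \eqref{eq:rep} follows. If its limit is
$-\infty$, the first inequality alone gives \eqref{eq:rep}.
\end{proof}

Theorem~\ref{balls}, Lemmas~\ref{test} and~\ref{center}, and \eqref{eq:mono} together prove
the main result.

\begin{theorem}[Mean Value Theorem] \label{MVT}
Let $L$ be as in \eqref{eq:L}. Each $x_0 \in \Omega$ has an increasing family of open sets
$D_R(x_0)$, $R > 0$, with the following properties.
\begin{enumerate}
\item $B_{cR}(x_0) \subset D_R(x_0) \subset B_{CR}(x_0)$, where $c$ and $C$ are positive and
depend only on $n$, $\lambda$, and $\Lambda$.
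\item If $v \in W^{1,2}_{\loc}(\Omega)$ satisfies $Lv \ge 0$, if $R < S$, and if
$\overline{D_S(x_0)} \subset \Omega$, then
\[
   v(x_0) \le \frac{1}{|D_R(x_0)|}\int_{D_R(x_0)} v
          \le \frac{1}{|D_S(x_0)|}\int_{D_S(x_0)} v,
\]
where $v$ is identified with its upper semicontinuous representative \eqref{eq:rep}.
\end{enumerate}
\end{theorem}

\begin{remark}[Dimension One] \label{dimone}
Let $Lu = (au')'$. By the intermediate value theorem there are $\alpha, \beta > 0$ with
$\alpha + \beta = R$ for which the two formulas
\[
   u_R(x) := \frac1R\int_{-\alpha}^x \frac{t + \alpha}{a(t)}\,dt \ \text{ on } [-\alpha,0],
   \qquad
   u_R(x) := \frac1R\int_x^\beta \frac{\beta - t}{a(t)}\,dt \ \text{ on } [0,\beta]
\]
agree at $0$. This agreement forces
$\lambda/\Lambda \le \alpha^2/\beta^2 \le \Lambda/\lambda$. Extended by zero, $u_R$ solves
\eqref{eq:goal} with $x_0 = 0$ and $D_R = (-\alpha,\beta)$. Equation \eqref{eq:phi} follows
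by subtraction, and the rest of this section is unchanged.
\end{remark}

\begin{remark}[Sets Which Touch the Boundary]
If $v \in W^{1,2}(\Omega)$, it is enough to assume $D_S \subset \Omega$. Indeed
$\phi \in W^{1,2}_0(D_S)$, so the inequality in \eqref{eq:parts} persists. The equality there
does not use $Lv \ge 0$, so by truncation we may prove it for bounded $v$. Test
\eqref{eq:phi} with $v\min\{u_S/\epsilon, 1\}$. Since $u_R \le u_S$, the term in which the
derivative falls on the cutoff is at most $K\|v\|_\infty$ times the sum over
$T \in \{R,S\}$ of
\[
   \frac1\epsilon\int_{\{u_T < \epsilon\}} A\nabla u_T\cdot\nabla u_T
   = T^{-n}\int_{D_T} (1 - u_T/\epsilon)^+ .
\]
This identity is \eqref{eq:uR} tested with $(1 - u_T/\epsilon)^+$, and its right side tends
to zero with $\epsilon$. Armstrong and Blank \cite{AB} prove a further refinement, for
$v \in L^1(D_S) \cap W^{1,2}_{\loc}(D_S)$, which we do not pursue.
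\end{remark}

\end{document}
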